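# Nonextensivity of particle production spectra as a balance between conservation laws and fluctuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the nonextensivity parameter $q$ of rapidity spectra from the joint distribution of multiplicity and inelasticity, using only Shannon entropy and exact energy-momentum conservation. At high energy, an explicit function of $q$ equals a term due to the conservation laws minus the relative entropy of multiplicity-weighted and energy-weighted events. The fluctuations need not be small, and the error bound is uniform in the multiplicity. We also show that the cosmic ray parametrization $A(1-a'x)^n$ can be obtained in the scaling limit if and only if $A\le n+1$. A fixed $q<1$ is compatible with exact Feynman scaling, and it is excluded when the rapidity plateau rises without bound.

## 1. Introduction

Calculations of cosmic ray cascades need the spectrum of secondaries in $x=2E/\sqrt s$ far above accelerator energies. A standard input is Ohsawa's parametrization (see [1]),

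$$x\frac{dN}{dx}=A\,(1-a'x)^n,\qquad n=4, \tag{1}$$

where any energy dependence of $A$ or $a'$ breaks Feynman scaling. Navarra et al. [1] observed that (1) has the form which maximizes the Tsallis entropy [2], with $n=1/(1-q)$, and fitted $q=0.72$ to collider data. They conjectured that this form can replace the average of the Shannon distributions of [3] over the multiplicity $N$ and the inelasticity $K$. They left open how $q$ is related to the distributions of $N$ and $K$.

Later fits with free inelasticity gave $q>1$, close to $1+1/k$ with $k$ the negative binomial parameter [4,5]. Relations between $q$ and variances or correlations were proposed in [6]. The closest result to ours is that of Biró et al. [7], who found $q=1-1/C+\Delta T^2/T^2$ for a reservoir of heat capacity $C$ and fluctuating temperature $T$. This comes from a second-order expansion in the particle energy. Their exact formulas concern an ideal gas at fixed total energy with binomial, Poisson or negative binomial multiplicities.

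We shall obtain $q$ for a general joint distribution of $N$ and $K$, for massive particles and with both energy and momentum conserved in each event. We shall also determine when (1) itself results.

Some ingredients are old. The spectrum $\rho(1-x)^{\rho-1}$ at fixed plateau height $\rho$, and its connection with leading particle spectra, go back to the uncorrelated jet and bremsstrahlung models [8,9]. What we add for a single fireball is an inequality valid at all energies and an estimate uniform in $N$. The latter is needed when scaling is violated.

## 2. Particle spectra from information theory with exact conservation laws

As in [1], a fireball of mass $M=K\sqrt s$ at rest decays along one axis into $N$ secondaries of transverse mass $\mu_T$. We set $\mu_T=1$ and take $M>N\ge3$. We maximize the Shannon entropy of the whole event under the constraints $\sum_i e^{\pm y_i}=M$. This gives the microcanonical distribution of the rapidities $y_i$. Define

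$$\omega_j(P^+P^-)=\int d^jy\;\delta\Big(P^+-\sum e^{y_i}\Big)\,\delta\Big(P^--\sum e^{-y_i}\Big),$$

$$H_j(t)=\int_0^t\omega_j(t')\,dt',\qquad r_j(t)=\frac{t\,\omega_j(t)}{H_j(t)} .$$

The spectrum $F=dN/dy$ is then

$$F(y)=\frac{N\,\omega_{N-1}\big((M-1)^2(1-\xi)\big)}{\omega_N(M^2)},\qquad \xi=\frac{2M(\cosh y-1)}{(M-1)^2}. \tag{2}$$

At high energy $\xi\simeq x/K$. Let $\rho=F(0)$ be the plateau height and $\Pi=\int|\sinh y|\,F\,dy$ the summed absolute momentum. Let $W(u)$ be the fraction of $\Pi$ carried by particles with $\xi>u$. Integration of (2) gives

$$\Pi=\frac{N H_{N-1}((M-1)^2)}{M\,\omega_N(M^2)},\qquad W(u)=\frac{H_{N-1}((M-1)^2(1-u))}{H_{N-1}((M-1)^2)}. \tag{3}$$

Since $0\le\cosh y-|\sinh y|\le1$, we also have

$$M-N\le\Pi\le M,\qquad r\equiv r_{N-1}((M-1)^2)=\frac{\rho\,(M-1)^2}{M\,\Pi}. \tag{4}$$

### The index of a spectrum

Write the Tsallis spectrum as

$$A\,f_\kappa\!\Big(\frac{\cosh y-1}{\theta}\Big),\qquad f_\kappa(v)=-\frac{d}{dv}(1-\kappa v)_+^{1/\kappa},\qquad \kappa=\frac{1-q}{2-q}, \tag{5}$$

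with $f_0=e^{-v}$. The range $0<\kappa<1$ means $q<1$, with $1/\kappa=n+1$, and $\kappa<0$ means $1<q<2$. Values $\kappa\ge1$ describe spectra that do not fall before their end point.

The spectrum (5) has height $A$, momentum $2A\theta$ and multiplicity $2AR_\kappa(\theta)$, where

$$R_\kappa(\theta)=\int_0^\infty\frac{f_\kappa(v)\,dv}{\sqrt{v(v+2/\theta)}} .$$

Here $f_\kappa$ is a probability density. Its tail $\exp[-\int_0^v dv'/(1-\kappa v')]$ decreases from 1 to 0 as $\kappa$ runs over the real line, and the weight multiplying it decreases in $v$. Thus $R_\kappa$ increases continuously from $0$ to $\infty$.

Every spectrum therefore has a unique **index** $\kappa$, and with it a value of $q$: that of the Tsallis spectrum with the same central height, momentum and multiplicity. If the spectrum is of the form (5), this is its true $q$.

For $\theta\ge2(1+|\kappa|)$,

$$R_\kappa(\theta)=\ln2\theta-\gamma+\Psi(\kappa)+O\Big((1+|\kappa|)^2\,\frac{\ln\theta}{\theta}\Big), \tag{6}$$

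$$\Psi(\kappa)=\begin{cases}-\ln\kappa-\psi(1/\kappa),&\kappa>0,\\ -\ln|\kappa|-\psi(1+1/|\kappa|),&\kappa<0,\end{cases}\qquad \Psi(0)=0. \tag{7}$$

Here $\psi$ is the digamma function and $\gamma$ is Euler's constant. Constants $c$, $C$ and those in $O(\cdot)$ are absolute unless stated otherwise.

To obtain (6), put $v_0=1/(2+2|\kappa|)$. On $[0,v_0]$ we have $|f_\kappa-1|\le4(1+|\kappa|)v$, and the weight integrates to $\operatorname{arcosh}(1+\theta v_0)$. In the remaining terms replace the weight by $1/v$, which changes it by at most $\min(1/v,\,1/(\theta v^2))$. Within the stated error this leaves

$$\ln2\theta+\int_0^\infty(f_\kappa-\mathbf 1_{v<1})\,\frac{dv}{v}.$$

The last integral is the constant term at $a=0$ of $\int v^{a-1}f_\kappa\,dv$. With $m=1/|\kappa|$, this Mellin transform is $m^a\Gamma(a)\Gamma(m)/\Gamma(m+a)$ for $\kappa>0$ and $m^a\Gamma(a)\Gamma(m+1-a)/\Gamma(m+1)$ for $\kappa<0$. For $\kappa=0$ it is $\Gamma(a)$. This gives (7).

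In Binet's formula

$$\ln m-\psi(m)=\int_0^\infty\Big[\frac1{1-e^{-t}}-\frac1t\Big]e^{-mt}\,dt$$

the bracket lies between $1/2$ and $1$. It follows that $\Psi$ is a continuous increasing bijection of the real line, that $\Psi(\kappa)\simeq\kappa/2$ near zero, and that

$$\tfrac12<\rho\,\Psi(1/\rho)<1\qquad(\rho>0). \tag{8}$$

### A single fireball

**Theorem 1.**

(a) For all $M>N\ge3$ one has $W(u)\le(1-u)^r$, and the index of (2) satisfies

$$\kappa\ \ge\ \frac1r\ \ge\ \frac{2}{N-2}\ln\frac{M-1}{N-1}\ >0. \tag{9}$$

(b) Let $N\ge5$, and let $Y=\ln(M/N)$ exceed a sufficiently large absolute constant. Then $r=\rho\,(1+O(e^{-Y}))$. For $w=-\ln(1-\xi)\le Y/2$,

$$F(y)=\rho\,(1-\xi)^{r-1}\exp\Big[O\Big(\frac{w(1+rw)}{Y}+(1+rw)^2e^{-Y/3}\Big)\Big]. \tag{10}$$

The height $\rho$ satisfies

$$\frac N2=\rho\,\big[\ln M-\gamma-\psi(\rho)\big]+O\Big(\frac1Y+\rho\,e^{-Y/3}\Big). \tag{11}$$

*Proof.* Write $\tau=\ln(t/j^2)$ and $\delta=e^{-\tau/2}=j/\sqrt t$.

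*Step 1: convexity.* Integrating over the overall boost shows that $H_j(t)$ is the $(j-1)$-dimensional volume of the set

$$\{y:\ y_j=0,\ \Lambda(y)\le\ln t\},\qquad \Lambda=\ln\sum e^{y_i}+\ln\sum e^{-y_i}.$$

The function $\Lambda$ is smooth and convex. Its only critical point on $y_j=0$ is the minimum, where $\Lambda=2\ln j$. So $\omega_j$ is smooth and positive for $t>j^2$.

The Brunn–Minkowski inequality [10] implies that the $d$-th root of the volume of parallel $d$-dimensional sections of a convex set is concave on its support. Apply this to the epigraph of $\Lambda$. Then $g=(H_j/j)^{1/(j-1)}$ is concave in $\tau\ge0$, with $g(0)=0$.

Moreover $\Lambda\le2\ln j+\max y_i-\min y_i$, and the set where $\max y_i-\min y_i\le\tau$ has volume $j\tau^{j-1}$. Hence $g\ge\tau$, and concavity gives $1\le g'\le g/\tau$. Since $r_j=(j-1)g'/g$, we conclude that $r_j$ is nonincreasing in $t$ and

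$$\frac{j-1}{g}\le r_j\le\frac{j-1}{\tau}. \tag{12}$$

By (3) and this monotonicity, $W(u)\le(1-u)^r$. By (4), the spectrum $\rho(1-\xi)^{r-1}$ has the same height and momentum as $F$. It is of the form (5) with $\kappa=1/r$, and its momentum tail is $(1-u)^r$. A multiplicity equals $\Pi$ times the momentum-weighted mean of the decreasing function $1/|\sinh y|$. Thus $N$ is at least the multiplicity of this Tsallis spectrum, and $\kappa\ge1/r$. With (12) this proves (a).

*Step 2: a lower bound on $r_j$.* With $P^\pm=\sqrt t$ and $\Theta$ the step function,

$$H_j(t)=P^+\int d^jy\;\delta\Big(P^+-\sum e^{y_i}\Big)\,\Theta\Big(P^--\sum e^{-y_i}\Big). \tag{13}$$

By symmetry the prefactor $P^+=\sum e^{y_i}$ can be replaced by $je^{y_j}$. After integration over $y_j$, the other rapidities obey $\sum_{i<j}\cosh y_i\le\sqrt t$. Therefore $H_j\le j\,e^{b\sqrt t}Z(b)^{j-1}$ for every $b>0$, where

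$$Z(b)=\int e^{-b\cosh y}\,dy\le2\ln(1+2/b). \tag{14}$$

The choice $b=(j-1)/\sqrt t$ gives $g\le C\tau$ for $\tau\ge1$. Hence

$$c\,j/\tau\le r_j\le j/\tau. \tag{15}$$

*Step 3: a recursion.* Let $j\ge3$ and $\tau$ be large. Equations (3) and (4), for $j$ particles of total mass $\sqrt t$, give

$$t\,\omega_j(t)=jH_{j-1}((\sqrt t-1)^2)\,(1+O(\delta)).$$

By (12), replacing $(\sqrt t-1)^2$ by $t$ changes $\ln H_{j-1}$ by $O(\delta)$. Thus

$$r_j=\frac{jH_{j-1}}{H_j}\,(1+O(\delta)). \tag{16}$$

*Step 4: positivity of a variance.* Let $j\ge4$. Normalize the integrand of (13) to a probability, and let $n_c$ count the particles with $|y|\le\tau/4$. Removing one or two of them changes $P^\pm$ by a relative amount $O(\delta^{1/2}/j)$. By (12), this changes $\ln H_{j-1}$ and $\ln H_{j-2}$ by $O(\delta^{1/2})$.

Up to factors $1+O(\delta^{1/2})$, the one- and two-particle densities in this window are therefore $jH_{j-1}/H_j$ and $j(j-1)H_{j-2}/H_j$. With (16), and to the same accuracy,

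$$\langle n_c\rangle=\frac\tau2\,r_j,\qquad \langle n_c(n_c-1)\rangle=\frac{\tau^2}4\,r_jr_{j-1}.$$

The inequality $\langle n_c^2\rangle\ge\langle n_c\rangle^2$ now yields

$$r_j-r_{j-1}\le\frac2\tau+C\,r_j\,\delta^{1/2}. \tag{17}$$

*Step 5: the spectrum.* Take $j=N-1$ and put $r(w)=r_j((M-1)^2e^{-w})$ for $0\le w\le Y/2$. In this range $3Y/2\le\tau\le2Y+1$, so $\delta^{1/2}\le\eta\equiv e^{-3Y/8}$.

By (15), $r$ is of order $N/Y$ and $r\le r(w)\le Cr$. By (4), $r=\rho(1+O(e^{-Y}))$. Equations (16) and (17) give

$$0\le\ln\frac{r(w)}r=\int_0^w(r_j-r_{j-1})\,dw'+O(\eta)\le C\,\epsilon(w),\qquad \epsilon(w)=\frac wY+\eta\,(1+rw).$$

Consequently

$$0\le d(w)\equiv\int_0^w[r(w')-r]\,dw'\le C\,rw\,\epsilon(w).$$

From (2) and (3) we have exactly

$$W=e^{-rw-d(w)},\qquad F=\rho\,(1-\xi)^{r-1}\,\frac{r(w)}r\,e^{-d(w)},$$

which proves (10).

*Step 6: the multiplicity.* Put $\theta=\Pi/2\rho$, which is of order $Ye^Y$. Let $\phi(u)=\Pi/(2\sinh y)$ at the point $y>0$ where $\xi=u$. Integration by parts gives

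$$\Delta\equiv\frac N2-\rho R_{1/r}(\theta)=\int_0^1\big[(1-u)^r-W(u)\big]\,(-\phi'(u))\,du .$$

Direct differentiation shows that $0\le-\phi'\le\phi/u$, that $\phi\,du=(\rho/r)\,dy$, and that $dy\le du/u$.

The range $w=-\ln(1-u)>Y/2$ contributes $O(e^{-Y/2})$. In the rest, the bracket is at most $Crw\,\epsilon(w)e^{-rw}$. Since $w^2du/u^2\le dw$, the first term of $\epsilon$ contributes at most

$$\frac CY\int_0^\infty re^{-rw}\,dw=\frac CY.$$

For the second term use $w/u\le1+Y$ and $(1+rw)e^{-rw}\le2e^{-ru/2}$, together with $ru=(\cosh y-1)/\theta$. By (14), its contribution is at most

$$C\eta\,rY\,Z(1/2\theta)=O(\rho\,\eta\,Y^2).$$

Thus $\Delta=O(1/Y+\rho e^{-Y/3})$.

Finally insert (6), with $\kappa=1/r=O(Y)$ and $2\theta=(M-1)^2/(Mr)$. This gives

$$R_{1/r}(\theta)=\ln M-\gamma-\psi(r)+O(Y^2e^{-Y}).$$

Since $\rho\,[\psi(r)-\psi(\rho)]=O((1+\rho)e^{-Y})$, we obtain (11). ∎

The main term of (11) equals $1+\rho[\ln M-\gamma-\psi(1+\rho)]$, whose derivative exceeds $Y-C$ for $0<\rho\le N$. So (11) determines $\rho$ from $N$ and $M$ with relative error $O(1/(NY)+e^{-Y/3})$. In particular,

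$$\rho=\frac{N-2}{2Y}\Big[1+O\Big(\frac{\ln Y}Y\Big)\Big]. \tag{18}$$

## 3. The parameter $q$ from multiplicity and inelasticity

We now average (2) over a joint distribution of $N$ and $K$, and denote this average by $\langle\cdot\rangle$. The observed plateau height is $A=\langle\rho\rangle$.

An event contributes to the plateau with weight $\rho/A$, and to the energy flow with weight $K/\langle K\rangle$. The relative entropy of these two weightings is

$$D=\Big\langle\frac\rho A\,\ln\frac{\rho/A}{K/\langle K\rangle}\Big\rangle\ \ge0. \tag{19}$$

It vanishes only if $\rho$ is proportional to $K$.

**Theorem 2.** Suppose that all events have $N\ge5$ and $\ln(M/N)\ge Y_0$, and that $A\ge A_0>0$ and $D\le D_0$. For large $Y_0$, the index $\kappa=(1-q)/(2-q)$ of the averaged spectrum obeys

$$\boxed{\ \Psi(\kappa)=\frac{\langle\rho\,[\ln\rho-\psi(\rho)]\rangle}{A}-D+O\Big(\frac1{AY_0}+e^{-Y_0/3}\Big).\ } \tag{20}$$

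The constants depend only on $A_0$ and $D_0$. Without any bound on $D$, one still has $\Psi(\kappa)\le1/A$ up to an error of the same order.

*Proof.* Let $S$ be the sum of the two main terms in (20), and put $e_0=1/(AY_0)+e^{-Y_0/3}$. Averaging (11) and using (19) gives

$$\frac{\langle N\rangle}{2A}=\ln\frac{\langle M\rangle}{A}-\gamma+S+O(e_0).$$

The averaged spectrum has $\theta=\langle\Pi\rangle/2A$. This is a $\rho$-weighted mean of the single-event values, so $\theta\ge cY_0e^{Y_0}$. By (4), $\langle\Pi\rangle=\langle M\rangle(1+O(e^{-Y_0}))$. The definition of the index therefore reads

$$R_\kappa(\theta)=\ln2\theta-\gamma+S+O(e_0).$$

By (8), $-D_0\le S\le1/A_0$, so the numbers $\kappa_\pm=\Psi^{-1}(S\pm Ce_0)$ stay bounded. For $C$ large enough, (6) gives $R_{\kappa_-}<R_\kappa<R_{\kappa_+}$. Hence $\kappa_-<\kappa<\kappa_+$, which is (20).

For the last statement use $S\le1/A$, and compare only with $\kappa_+=\Psi^{-1}(1/A+Ce_0)$. ∎

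Equations (11) and (20) give the relation asked for in [1]. The first term of (20) comes from the conservation laws. It lies between $1/(2A)$ and $1/A$, and it lowers $q$. The second comes from fluctuations and raises $q$.

Two consequences concern scaling violation.

- At fixed $\rho$, the main terms of (20) are unchanged when all inelasticities are multiplied by a common factor. A change of $a'$ alone therefore does not affect $q$.
- If $A\to\infty$ and $Y_0\to\infty$, then $\limsup\kappa\le0$, whatever the fluctuations. An indefinitely rising plateau rules out any fixed $q<1$.

We next ask when the average has the Tsallis form itself. By the *scaling limit* we mean that $Y_0\to\infty$ while $(\rho,K)$ converges in distribution to a pair with $0<\rho<\infty$ and $0<K\le1$.

By Step 5, $W(u)\to(1-u)^\rho$ for each $u<1$. The fraction of the beam energy carried by particles above $x$ therefore tends to $\langle K(1-x/K)_+^\rho\rangle$. The limiting spectrum is

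$$x\frac{dN}{dx}=\big\langle\rho\,(1-x/K)_+^{\rho-1}\big\rangle . \tag{21}$$

By (18), every limiting distribution of $(\rho,K)$ can occur. It suffices to take $N\simeq2\rho\ln M$, with $N\ge5$, and to omit events with $K<s^{-1/4}$ or $\rho>\ln s$.

**Theorem 3.**

(a) At any energy, and for any distribution of events with $M>N\ge3$, an averaged spectrum equal to (5) with $\kappa>0$ must satisfy

$$A\Big(1-\frac{\langle N\rangle}{\langle M\rangle}\Big)\le\frac1\kappa . \tag{22}$$

(b) Let $A>0$, $n>0$ and $a'\ge1$. The spectrum $A(1-a'x)_+^n$ has the form (21) for some distribution of $(\rho,K)$ if and only if $A\le n+1$. In that case

$$\langle K\rangle=\frac{A}{a'(n+1)}.$$

If $\rho\equiv A$, the distribution of $K$ is unique: $a'K$ has the beta distribution with parameters $(A,\,n+1-A)$, understood as $a'K=1$ when $A=n+1$.

*Proof.* (a) The spectrum (2) is positive as long as

$$\cosh y-1<\frac{(M-N)(M+N-2)}{2M},$$

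and the right side is at least $(M-N)/2$. The spectrum (5) ends at $\cosh y-1=\theta/\kappa$. Hence $M-N\le2\theta/\kappa$ in almost every event. Average this inequality and use $2\theta=\langle\Pi\rangle/A\le\langle M\rangle/A$.

(b) If (21) vanishes for $x>1/a'$, then $K\le1/a'$ almost surely. Integration over $x$ gives the stated value of $\langle K\rangle$, and hence $A\le n+1$.

Conversely, let $\rho<n+1$ and let $U=a'K$ have the beta distribution with parameters $(\rho,\,n+1-\rho)$. For $X=a'x<1$,

$$\big\langle(1-X/U)_+^{\rho-1}\big\rangle=\frac{\int_X^1(U-X)^{\rho-1}(1-U)^{n-\rho}\,dU}{\mathrm B(\rho,\,n+1-\rho)}=(1-X)^n .$$

For $\rho=n+1$ the same result holds with $U=1$. Taking $\rho=A$ proves existence.

For fixed $\rho$, the integral of (21) against $x^{m-1}$ is $\rho\,\mathrm B(m,\rho)\langle K^m\rangle$ for $m=1,2,\dots$. These moments determine the distribution of the bounded variable $K$. ∎

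This construction works equally for any distribution of $\rho$ on $(0,n+1]$ with mean $A$, if $a'K$ has the above beta distribution for each $\rho$. Multiplicity fluctuations that are suitably correlated with $K$ thus leave $q$ unchanged. It also shows that every $q<1$ is compatible with exact Feynman scaling.

## 4. Comparison with earlier formulas and with data

**Small fluctuations.** For large $A$ and small fluctuations, $\Psi\simeq(1-q)/2$ and $D\simeq\frac12\operatorname{Var}\ln(\rho/K)$. The main terms of (20) become

$$q\simeq1-\frac1A+\operatorname{Var}\ln\frac\rho K .$$

This is the formula of [7], with inverse temperature proportional to $\rho/M$. The role of the heat capacity is played by the plateau height, which is smaller than the multiplicity by a factor of about $2Y$.

**Power-law multiplicities.** Let $N\propto zM^\alpha$ with $0<\alpha<1$. Here $z$ is a Koba–Nielsen–Olesen variable [11], independent of $K$, with $\langle z\rangle=1$. Assume first that $z$ and $K$ are bounded and bounded away from zero. As $s\to\infty$, (18) gives $A\to\infty$ and $\rho/A\to zK^\alpha/\langle K^\alpha\rangle$. Hence

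$$\Psi(\kappa)\to-\langle z\ln z\rangle-\ln\frac{\langle K\rangle}{\langle K^\alpha\rangle}+(1-\alpha)\frac{\langle K^\alpha\ln K\rangle}{\langle K^\alpha\rangle}. \tag{23}$$

Gamma and beta distributions are reached by letting the bounds recede slowly with energy.

For gamma-distributed $z$ of shape $k$, one has $\langle z\ln z\rangle=\psi(k+1)-\ln k=-\Psi(-1/k)$. With fixed $K$, (23) then gives $q=1+1/(k+1)$. This differs from the rule $q=1+1/k$ of [4,5] because an inclusive spectrum weights each event by its multiplicity. A flat inelasticity distribution adds $\ln\frac{1+\alpha}2+\frac{1-\alpha}{1+\alpha}$ to $D$ and raises $q$ further.

**The fitted value $q=0.72$.** This corresponds to $\kappa\simeq0.22$. For the fireball used as an illustration in [1] ($M=100$ GeV, $N=20$, $\mu_T=0.4$ GeV), the exact bound (9) gives $\kappa\ge0.28$. Conservation laws alone thus produce an effect at least as large as the fitted one.

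Fluctuations work against this effect. If $K$ is flat and independent of $\rho$, then $D\ge1-\ln2$. In the high-energy limit, (20) then gives $q>1$ whenever $A>3.26$.

**The exponent $n=4$.** ALICE measures $dN_{ch}/d\eta=5.31\pm0.18$ at central pseudorapidity in inelastic collisions at 13 TeV [12]. With the factor $3/2$ for neutral particles, this implies $A\gtrsim8$. If the transverse masses account for less than a tenth of the fireball energy, (22) requires $n\gtrsim6$. In the fireball model, neither $n=4$ nor $q=0.72$ can describe the entire spectrum at that energy.

## 5. Summary and conclusions

The nonextensivity parameter of longitudinal spectra can be calculated rather than fitted. At high energy it is given by (20), with the plateau height of each event fixed by (11). The form (1) arises in the scaling limit precisely when $A\le n+1$. When the plateau height does not fluctuate, it requires a beta distribution of the inelasticity. In general the average (21) is not a single Tsallis function, which accounts for the $x$-dependence of $q$ anticipated in [1].

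The interpretation proposed in [1] must be revised. Values $q<1$ reflect energy-momentum conservation and do not require scaling violation. Scaling violation through a rising plateau weakens this effect and leaves the fluctuations, which give $q\ge1$.

These results concern one fireball at rest with a common transverse mass. Theorems 1(a) and 3(a) hold at every energy. The others are asymptotic in $Y=\ln(M/N\mu_T)$, which is only about 2.5 in the example above, and we have not evaluated the constants in their error terms. We have made no fit to data, and a fit over a limited rapidity range need not return the index defined here.

## References

1. F. S. Navarra, O. V. Utyuzh, G. Wilk and Z. Włodarczyk, arXiv:hep-ph/0009165.
2. C. Tsallis, J. Stat. Phys. **52** (1988) 479.
3. G. Wilk and Z. Włodarczyk, Phys. Rev. D **43** (1991) 794.
4. F. S. Navarra, O. V. Utyuzh, G. Wilk and Z. Włodarczyk, Phys. Rev. D **67** (2003) 114002.
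5. Z. Włodarczyk and M. Rybczyński, arXiv:2004.07617.
6. G. Wilk and Z. Włodarczyk, Phys. Rev. Lett. **84** (2000) 2770; arXiv:1102.1824.
7. T. S. Biró, G. G. Barnaföldi, P. Ván and K. Ürmössy, arXiv:1404.1256.
8. E. H. de Groot and T. W. Ruijgrok, Nucl. Phys. B **27** (1971) 45; E. H. de Groot, Nucl. Phys. B **48** (1972) 295.
9. L. Stodolsky, Phys. Rev. Lett. **28** (1972) 60; J. Benecke, A. Białas and E. H. de Groot, Phys. Lett. B **57** (1975) 447.
10. R. J. Gardner, Bull. Amer. Math. Soc. **39** (2002) 355.
11. Z. Koba, H. B. Nielsen and P. Olesen, Nucl. Phys. B **40** (1972) 317.
12. ALICE Collaboration, Phys. Lett. B **753** (2016) 319.
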